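# The proper truncations of the Hitchin fibration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaudouard and Laumon proved that, over the generically regular semisimple locus, the $\xi$-stable Hitchin bundles form a smooth Deligne–Mumford stack which is proper over the base. We determine, for every semisimple group, *all* the open substacks which are proper over this base. They are classified by explicit half-integral functions on the conjugates of the fundamental weights. All of them are smooth Deligne–Mumford stacks, and their fibres are counted by Arthur's weighted orbital integrals.

The $\xi$-stable loci exhaust the list exactly when every simple factor has type $A_1,A_2,A_3,A_4$ or $B_2$. The other truncations are never projective. For $\mathrm{SL}(n)$ we also obtain the classification over the whole Hitchin base, nilpotent cone included.

## 1. Introduction

**1.1.** The geometric part [CL] of the proof of the weighted fundamental lemma rests on a sufficient condition for an open substack of the Hitchin stack to be proper over the base. We replace it by a necessary and sufficient condition, and we extend the counting formula of [CL] to every substack which satisfies it.

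The hypotheses are those of [CL]. The field $k$ is an algebraic closure of a finite field of characteristic $p$. The group $G$ is semisimple, and $p$ does not divide the order of its Weyl group. The curve $C$ is smooth, projective and connected, of genus $g$. It carries an effective divisor $D$ of degree $>2g$ and a point $\infty$ outside $D$. We explain the definitions for $\mathrm{SL}(n)$; the general ones are in §§2–4.

**1.2.** A Hitchin triple $(\mathcal E,\theta,t)$ consists of a vector bundle $\mathcal E$ of rank $n$ with trivialized determinant, a traceless map $\theta:\mathcal E\to\mathcal E(D)$, and an ordering $t=(t_1,\dots,t_n)$ of the eigenvalues of $\theta_\infty$, which are assumed distinct. Remembering $t$ and the characteristic polynomial gives the Hitchin morphism $f:\mathcal M\to\mathcal A$. A $\theta$-invariant subbundle $\mathcal F$ determines the set $I(\mathcal F)$ of those $i$ for which $t_i$ is an eigenvalue on $\mathcal F_\infty$.

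A *parameter* is a function $\sigma$ from the nonempty proper subsets of $\{1,\dots,n\}$ to $\frac12+\mathbb Z$ such that $\sigma(I^c)=-\sigma(I)$. It is *admissible* if
$$\sigma(I\cup J)-\sigma(I)-\sigma(J)=\pm\tfrac12 \tag{1.1}$$
whenever $I$ and $J$ are disjoint and not complementary. A triple is *$\sigma$-stable* if
$$\deg\mathcal F+\sigma(I(\mathcal F))<0 \tag{1.2}$$
for every nonzero proper invariant subbundle $\mathcal F$. The $\xi$-stability of [CL] is the case of the *linear* parameters $\sigma(I)=\lfloor\sum_{i\in I}\xi_i\rfloor+\frac12$.

For general $G$, the connected components of $\mathcal M$ are isomorphic to one another over $\mathcal A$. It is therefore enough to consider the neutral component $\mathcal M^\circ$. Let $\mathcal M^\sigma\subset\mathcal M^\circ$ be the $\sigma$-stable locus.

**Theorem 1.1.** *Let $G$ be semisimple. The map $\sigma\mapsto\mathcal M^\sigma$ is a bijection from the admissible parameters onto the nonempty open substacks of $\mathcal M^\circ$ which are proper over $\mathcal A$. These are smooth Deligne–Mumford stacks.*

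**Theorem 1.2.**

1. *Every admissible parameter is linear if and only if every simple factor of $G$ has type $A_1,A_2,A_3,A_4$ or $B_2$.*
2. *Let $\sigma$ be admissible. If the coarse space of $\mathcal M^\sigma$ is projective over $\mathcal A$, then $\sigma$ is linear. The converse holds if $p>2h-2$, where $h$ is the largest Coxeter number of a simple factor.*

Condition (1.1) comes from the theory of compactified Jacobians. It is the mild superadditivity of Pagani and Tommasi [PT], who found non-linear examples for $n\geqslant6$, and it is a case of Viviani's V-stability [V1]. For vector bundles, the properness in Theorem 1.1 can be deduced from the theorem of Fava, Pagani and Viviani on families of reduced curves [FPV1]. Classification and projectivity for universal Jacobians are studied in [FPV2] and [V2]. These works concern sheaves of rank one. For general groups, $\xi$-stability has been extended to the quasi-split case by Halleck-Dubé [Ha].

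Our definition of admissibility for a root system is an affine form of Las Vergnas's criterion for extending an oriented matroid by one element [OM, §7.1]. The idea that a proper open subset defines an additive function on moment polytopes is due to Białynicki-Birula and Sommese; see [BS] and [HZ]. We use the theorem of [CL] as an input.

**1.3.** For $\mathrm{SL}(n)$, allow the $t_i$ to coincide, and add to the data a $\theta_\infty$-invariant complete flag of $\mathcal E_\infty$ with successive eigenvalues $t_1,\dots,t_n$. This extends $f$ to the parabolic Hitchin morphism $\widetilde{\mathcal M}\to\widetilde{\mathcal A}$, whose base contains every characteristic polynomial.

Let $I(\mathcal F)$ now be the set of jumps of the flag induced on $\mathcal F_\infty$. Then (1.2) defines a locus $\widetilde{\mathcal M}^\sigma$. Write $(d,I)\leqslant(d',I')$ if $|I|=|I'|$ and
$$d+|I\cap[1,i]|\leqslant d'+|I'\cap[1,i]|\qquad(0\leqslant i\leqslant n).$$
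Call $\sigma$ *monotone* if $d+\sigma(I)>0$ and $(d,I)\leqslant(d',I')$ imply $d'+\sigma(I')>0$.

**Theorem 1.3.** *For $G=\mathrm{SL}(n)$, the map $\sigma\mapsto\widetilde{\mathcal M}^\sigma$ is a bijection from the admissible monotone parameters onto the nonempty open substacks of $\widetilde{\mathcal M}$ which are proper over $\widetilde{\mathcal A}$. These are smooth Deligne–Mumford stacks. For $n\geqslant11$, some of them are not projective.*

Linear parameters in the fundamental alcove give the usual moduli of stable parabolic Higgs bundles [Y1], [JY]. The proof of Theorem 1.3 adapts Langton's algorithm [La] to a situation with no numerical measure of instability. We do not obtain the analogue of this theorem for other groups.

**1.4.** Suppose finally that the data are defined over $\mathbb F_q$ and that $G$ is split.

**Theorem 1.4.** *For $a\in\mathcal A(\mathbb F_q)$, the number of rational points of the fibre $\mathcal M^\sigma_a$ is the same for all admissible $\sigma$. It is the sum of weighted orbital integrals written in (8.1).*

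**1.5.** Section 2 collects what we need about the Hitchin fibration. Section 3 shows that an admissible parameter satisfies the same linear relations as a generic point. Section 4 deduces properness, and Section 5 proves the converse. Theorems 1.2, 1.3 and 1.4 are proved in Sections 6, 7 and 8.

## 2. The Hitchin fibration

**2.1. Notation.** Fix a maximal torus $T\subset G$, with Weyl group $W$. All Levi and parabolic subgroups are assumed to contain $T$. For a Levi subgroup $M$, let $A_M$ be its connected centre and $\mathcal P(M)$ the set of parabolic subgroups with Levi factor $M$. The unipotent radical of $P$ is $N_P$, and the opposite parabolic is $\bar P$.

Give $\mathfrak a=X_*(T)\otimes\mathbb R$ a $W$-invariant scalar product, and let $\Lambda\subset\mathfrak a$ be the coroot lattice. Let $\mathfrak a_M\simeq X_*(A_M)\otimes\mathbb R$ be the quotient of $\mathfrak a$ by the span of the coroots of $M$. Let $\Lambda_M$ be the image of $\Lambda$ in it.

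The hyperplanes $\alpha^\vee=0$ cut $\mathfrak a^*$ into the simplicial *Weyl fan*. Their intersections, called *flats*, are the subspaces $\mathfrak a_M^*$. The rays of the fan are generated by the set $\Omega$ of conjugates of the fundamental weights. The elements $\varpi_P$ of $\Omega$ are indexed by the maximal parabolic subgroups. We have $\varpi_{\bar P}=-\varpi_P$ and $\varpi_P(\Lambda)=\mathbb Z$.

Put $\Omega_M=\Omega\cap\mathfrak a_M^*$. A *wall* of $\mathfrak a_M$ is a hyperplane $\varpi=j$ with $\varpi\in\Omega_M$ and $j\in\mathbb Z$. A point is *generic* if it lies on no wall.

**2.2. Triples.** We follow [CL, §§3–4]. For a Levi subgroup $L$, let $\mathfrak{car}_{L,D}$ be the twist of $\mathfrak t/\!/W^L$ by $\mathcal O(D)$. The scheme $\mathcal A_L$ classifies sections of $\mathfrak{car}_{L,D}$ together with a $G$-regular lift $t\in\mathfrak t$ of their value at $\infty$. It is an irreducible closed subscheme of $\mathcal A=\mathcal A_G$.

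For $a\in\mathcal A$ there is a smallest $M$ with $a\in\mathcal A_M$, which we call the Levi subgroup of $a$. The points with Levi subgroup $L$ form a dense open subset of $\mathcal A_L$. For $L=G$ they are called *elliptic*.

For $H=L$ or $H\in\mathcal P(L)$, the stack $\mathcal M_H\to\mathcal A_L$ classifies triples formed of an $H$-torsor $\mathcal E$, a section $\theta$ of $\operatorname{ad}(\mathcal E)(D)$, and such a lift $t$ of the characteristic of $\theta_\infty$. Put $\mathcal M=\mathcal M_G$. Let $m$ be a triple over a field, and $M$ the Levi subgroup of $f(m)$. Then $m$ has a reduction $m_P$ to $P$ if and only if $P\supset M$, and this reduction is unique [CL, §4.10].

An $H$-torsor has a degree in $\pi_1(L)$, and the kernel of $\pi_1(L)\to\pi_1(G)$ is $\Lambda_L$. For $\nu\in\Lambda_L$, let $\mathcal M_{H,\nu}$ be the part of degree $-\nu$. Put $\mathcal M^\circ=\mathcal M_{G,0}$.

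On the formal disc at $\infty$, a triple has a canonical reduction to $T$. Modifying this reduction by a cocharacter defines an action of $X_*(T)$ on $\mathcal M_L$ over $\mathcal A_L$, which translates all degrees. We call these automorphisms *translations*. They identify the part of $\mathcal M$ of any given degree with $\mathcal M^\circ$.

**Lemma 2.1.** *For $Q\in\mathcal P(L)$, the morphism $\mathcal M_Q\to\mathcal M_L$ is a tower of torsors under vector bundles, of total rank $\dim N_Q\cdot\deg D$.*

*Proof.* Filter $N_Q$ by normal subgroups of $Q$ whose successive quotients $V$ are representations of $L$. Lifting a triple through one step is governed by the complex $\operatorname{ad}\theta:V_{\mathcal E}\to V_{\mathcal E}(D)$. Its differential is invertible at $\infty$. It is therefore injective, with cokernel finite and flat of length $\dim V\cdot\deg D$ over the base. So $\mathbb H^0=\mathbb H^2=0$, and the lifts form a torsor under the sections of the cokernel. ∎

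**Lemma 2.2.** *The stack $\mathcal M_{L,\nu}$ is smooth and irreducible. Its fibres over a dense open subset of $\mathcal A_L$, independent of $\nu$, are nonempty and irreducible.*

*Proof.* Let $v\in C$. A section of $\operatorname{ad}(\mathcal E)\otimes\omega_C(v-D)$ which commutes with $\theta$ is generically semisimple. Its characteristic vanishes because the line bundle has negative degree, so the section is zero. By Serre duality, $\mathbb H^2$ vanishes for the complex $\operatorname{ad}(\mathcal E)\to\operatorname{ad}(\mathcal E)(D)$ and for its twist by $-v$. Hence $\mathcal M_L$ is smooth, and so is the evaluation map $\mathcal M_L\times C\to[\mathfrak l_D/L]$.

The non-regular elements of $\mathfrak l$ have codimension at least $2$. Thus $\theta$ is everywhere regular on a dense open substack of $\mathcal M_L$. At such a point the cokernel of $\operatorname{ad}\theta$ is the pullback of the relative tangent bundle of $\mathfrak{car}_{L,D}$, and $\mathbb H^1$ surjects onto its sections. So $\mathcal M_L\to\mathcal A_L$ is smooth there, and every component dominates $\mathcal A_L$.

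Triples induced from $T$ show that $\mathcal M_{L,\nu}$ is nonempty. Over a section transversal to the discriminant, a nonempty fibre of $\mathcal M_L$ is a torsor under a smooth Picard stack with component group $\pi_1(L)$ [Ng, §§4.7, 4.10]. (The parity of $D$ assumed there serves only to provide a base point.) The general fibre of $\mathcal M_{L,\nu}$ is therefore irreducible, and so is $\mathcal M_{L,\nu}$. Translations give the independence of $\nu$. ∎

**2.3. The results of Chaudouard and Laumon.** Let $m$ be a point of $\mathcal M^\circ$ with Levi subgroup $M$. Let $\Pi(m)\subset\mathfrak a_M$ be the convex hull of the points $-\deg m_P\in\Lambda_M$, for $P\in\mathcal P(M)$. Let $\overline{\mathcal C}_m$ be its inverse image in $\mathfrak a$. We use the following results.

* **(CL1)** The diameter of $\Pi(m)$ is bounded independently of $m$. On the Weyl cone of $P$, its support function is given by $-\deg m_P$ [CL, §§5.7–5.8].
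* **(CL2)** For $\Xi\subset\mathfrak a$, the condition $\Xi\subset\overline{\mathcal C}_m$ is open. On a quasi-compact substack, $\overline{\mathcal C}_m$ takes finitely many values [CL, §5.6].
* **(CL3)** For every $\xi\in\mathfrak a$, the open substack of $\mathcal M^\circ$ defined by $\xi\in\overline{\mathcal C}_m$ is of finite type. For generic $\xi$ we denote it by $\mathcal M^\xi$; it is then a Deligne–Mumford stack, proper over $\mathcal A$ [CL, §§6.1–6.2].

In (CL3), a generic $\xi$ can be moved into general position in the sense of [CL] without crossing a wall. This does not change $\mathcal M^\xi$.

**2.4. Models.** Let $R$ be a complete discrete valuation ring over $k$, with uniformizer $\pi$, fraction field $K$ and algebraically closed residue field $\kappa$. Let $m_K\in\mathcal M^\circ(K)$ lie over a point of $\mathcal A(R)$ whose special fibre has Levi subgroup $M$.

A *model* of $m_K$ is an extension of it over the integral closure of $R$ in a finite subextension of $\overline K/K$. Two models are identified if the identity of $m_K$ extends to an isomorphism after a further finite extension. The *polytope* of a model is that of its special fibre.

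**Lemma 2.3.** *The polytopes of the models of $m_K$ lie in the image of $\overline{\mathcal C}_{m_K}$ in $\mathfrak a_M$. Each generic point of this image lies in the polytope of exactly one model.*

*Proof.* The first assertion follows from (CL2). The second is the valuative criterion for $\mathcal M^\xi\to\mathcal A$, where $\xi$ is a generic lift of the point. ∎

## 3. Parameters and root polytopes

**3.1. Admissible parameters.**

**Definition 3.1.** A *parameter* is an odd function $\sigma:\Omega\to\frac12+\mathbb Z$. It is *admissible* if the following holds. Let $\varpi_1,\varpi_2\in\Omega$ span a flat of dimension $2$, let $\varpi\in\Omega$ be a positive combination of them, and let $\nu\in\Lambda$. Then
$$\sigma(\varpi_1)<\varpi_1(\nu)\ \text{ and }\ \sigma(\varpi_2)<\varpi_2(\nu)\quad\Longrightarrow\quad\sigma(\varpi)<\varpi(\nu). \tag{3.1}$$
It is *linear* if there is a generic $\xi\in\mathfrak a$ with $|\sigma(\varpi)-\varpi(\xi)|<\frac12$ for all $\varpi$.

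A parameter chooses a side of each wall $\varpi=j$, according to the sign of $\sigma(\varpi)-j$. Linear parameters are admissible. For $\mathrm{SL}(n)$, the weights are the forms $x_I=\sum_{i\in I}x_i$, the flats of dimension $2$ correspond to partitions into three parts, and (3.1) becomes (1.1).

**3.2. Stable polyhedra.** A *root polyhedron* in $\mathfrak a_M$ is a convex polyhedron with at least one vertex, whose vertices lie in $\Lambda_M$ and whose edges are parallel to images of coroots. A bounded one is a *root polytope*.

Write $h_\Pi(y)=\sup_\Pi y$ for the support function. A polytope is a root polytope if and only if $h_\Pi$ is given on each Weyl cone of $\mathfrak a_M^*$ by a point of $\Lambda_M$. Faces of root polytopes, and their projections to the spaces $\mathfrak a_L$ with $L\supset M$, are root polytopes. A root polytope is an intersection of half-spaces bounded by walls. By (CL1), $\Pi(m)$ is a root polytope.

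We call $\Pi$ *stable* if $\sigma(\varpi)<h_\Pi(\varpi)$ for all $\varpi\in\Omega_M$. Put $\varepsilon(\Pi)=1$ in that case, and $\varepsilon(\Pi)=0$ otherwise. For a linear parameter, stability means that $\Pi$ contains the image of $\xi$.

**Lemma 3.2.** *Let $\sigma$ be any parameter. Any two stable root polytopes in $\mathfrak a_M$ have a common interior point. Only finitely many stable root polytopes have diameter below a given bound.*

*Proof.* Extend $\sigma$ linearly on each Weyl cone. The extension is odd, and a stable $\Pi$ satisfies $h_\Pi(y)>\sigma(y)$ for all $y\ne0$ in $\mathfrak a_M^*$. If $\Pi'$ is also stable, then $h_\Pi(y)+h_{\Pi'}(-y)>0$. Taking $\Pi'=\Pi$ shows that the interiors are nonempty. In general it shows that no hyperplane separates them.

For the last assertion, note that $\sigma(\varpi)\in\varpi(\Pi)$ for all $\varpi\in\Omega_M$. This confines $\Pi$ to a bounded set. ∎

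In the rest of this section, $\sigma$ is admissible.

**Lemma 3.3.** *A root polyhedron with nonempty interior is stable as soon as $\sigma(\varpi)<h_\Pi(\varpi)$ for the outer normals $\varpi$ of its facets.*

*Proof.* Let $\varpi\in\Omega_M$ with $h_\Pi(\varpi)$ finite. Then $\varpi$ lies in the normal cone at some vertex $\nu$. This cone is pointed, and each of its faces spans a flat. We prove $\sigma(\varpi)<\varpi(\nu)$ by induction on the dimension of the smallest face $\Gamma$ containing $\varpi$.

In dimension $1$ this is the hypothesis. Otherwise choose a flat of dimension $2$ which contains $\varpi$ and lies in the span of $\Gamma$. It meets $\Gamma$ in a sector with $\varpi$ in its interior. The sides of the sector are generated by weights $\varpi_1,\varpi_2$ lying in smaller faces. Apply the induction hypothesis and (3.1). ∎

**3.3. Linear relations.**

**Proposition 3.4.** *Let $(\Pi_i)$ be a locally finite family of root polytopes of bounded diameter in $\mathfrak a_M$. Let $c_i$ and $c$ be rational numbers such that $\sum_ic_i\mathbf 1_{\Pi_i}=c$ at every generic point. Then*
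$$\sum_ic_i\,\varepsilon(\Pi_i)=c .$$

*Proof.* By Lemma 3.2 the last sum is finite, and we may discard the polytopes with empty interior. We use induction on $\dim\mathfrak a_M$, the case of dimension $0$ being trivial.

Choose a nonzero image $\beta$ of a coroot, and let $\rho:\mathfrak a_M\to\mathfrak a_M/\mathbb R\beta=\mathfrak a_{M'}$ be the projection. We regard $\beta$ as pointing upwards. Write a non-vertical wall as $H=\{\varpi=j\}$ with $\varpi(\beta)>0$. Put $\chi(H)=1$ if $\sigma(\varpi)>j$, and $\chi(H)=0$ otherwise.

For a non-vertical facet $F$ of a root polytope $\Pi$, let $\chi(F)$ be the value of $\chi$ on its wall. Let $s(F)$ be $1$ for a lower facet and $-1$ for an upper facet. We first show that
$$\varepsilon(\Pi)=\sum_Fs(F)\,\chi(F)\,\varepsilon(\rho F). \tag{3.2}$$

The projections of the lower facets tile $\rho\Pi$, and so do those of the upper facets. Apply the induction hypothesis to these two finite relations. If $\rho\Pi$ is unstable, no $\rho F$ is stable, and both sides of (3.2) vanish. Otherwise exactly one lower facet $F^-$ and exactly one upper facet $F^+$ have stable projection.

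Let $F$ be one of these two facets. If $\chi(F)=1$, then $F+\mathbb R_+\beta$ satisfies its facet inequalities, so it is stable by Lemma 3.3. Hence
$$\sigma(\varpi)<h_F(\varpi)\leqslant h_\Pi(\varpi)\qquad\text{whenever }\varpi(\beta)\leqslant0 .$$
If $\chi(F)=0$, the same argument with $F-\mathbb R_+\beta$ gives this inequality whenever $\varpi(\beta)\geqslant0$. It follows that $\chi(F^+)=1$ implies $\chi(F^-)=1$. It also follows that $\Pi$ is stable exactly when $\chi(F^-)=1$ and $\chi(F^+)=0$. This proves (3.2).

Now consider the following function on the generic points of $\mathfrak a_{M'}$:
$$\phi=\sum_ic_i\sum_{F\subset\Pi_i}s(F)\,\chi(F)\,\mathbf 1_{\rho F}.$$
If $\chi$ is constant on the non-vertical facets of $\Pi_i$, then the inner sum and $\varepsilon(\Pi_i)$ both vanish, and we omit the index $i$. Over a bounded subset of $\mathfrak a_{M'}$, this omits every polytope which is high enough or low enough. So the remaining polytopes $\rho F$ form a locally finite family. By (3.2) and the induction hypothesis, it suffices to show that $\phi=c$.

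Since $\phi$ is locally constant, we may evaluate it at a point $y$ such that the line $\rho^{-1}(y)$ meets distinct walls at distinct points. Number these walls $H_j$, $j\in\mathbb Z$, from the bottom up. If $\Pi_i$ meets the line, it does so between two walls $H_{a_i}$ and $H_{b_i}$. Then
$$\phi(y)=\sum_ic_i\bigl(\chi(H_{a_i})-\chi(H_{b_i})\bigr)=\sum_j\bigl(\chi(H_j)-\chi(H_{j+1})\bigr)\sum_{i:\ a_i\leqslant j<b_i}c_i .$$
The inner sum is $c$. Moreover $\chi(H_j)=1$ for $j\ll0$ and $\chi(H_j)=0$ for $j\gg0$. Thus $\phi(y)=c$. ∎

## 4. The $\sigma$-stability

**4.1. The stable locus.** Let $\sigma$ be a parameter. A point $m$ of $\mathcal M^\circ$ is *$\sigma$-stable* if $\Pi(m)$ is stable. By (CL1), this means that
$$\varpi_P(\deg m_P)+\sigma(\varpi_P)<0$$
for every reduction $m_P$ to a maximal parabolic subgroup.

**Proposition 4.1.** *For every parameter $\sigma$, the $\sigma$-stable points form an open substack $\mathcal M^\sigma$. It is a smooth Deligne–Mumford stack of finite type, separated over $\mathcal A$.*

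*Proof.* Stability says that $\sup_{\overline{\mathcal C}_m}\varpi>\sigma(\varpi)$ for all $\varpi\in\Omega$, so it is open by (CL2). By (CL1) and Lemma 3.2, $\mathcal M^\sigma$ is covered by finitely many $\mathcal M^\xi$ with $\xi$ generic. It is therefore a Deligne–Mumford stack of finite type, and it is smooth by Lemma 2.2.

The polytopes of two $\sigma$-stable models of one triple share a generic point, by Lemma 3.2. The two models then coincide by Lemma 2.3. This proves separatedness. ∎

**4.2. The main theorem.** Together with Proposition 4.1, the next statement gives Theorem 1.1.

**Theorem 4.2.** *If $\sigma$ is admissible, then $\mathcal M^\sigma\to\mathcal A$ is proper. Conversely, every nonempty open substack of $\mathcal M^\circ$ which is proper over $\mathcal A$ equals $\mathcal M^\sigma$ for a unique parameter $\sigma$, and this parameter is admissible.*

*Proof of the first assertion.* The elliptic locus is dense in $\mathcal M^\sigma$ by Lemma 2.2. So it suffices to check the existence part of the valuative criterion for an elliptic $m_K$ as in §2.4 [DM, 4.19].

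In that case $\overline{\mathcal C}_{m_K}=\mathfrak a$. By Lemma 2.3, the polytopes of models which have nonempty interior tile $\mathfrak a_M$. They are distinct lattice polytopes of bounded diameter, so they form a locally finite family. Proposition 3.4, with $c_i=c=1$, shows that one of them is stable. ∎

The converse occupies the next section.

## 5. Proper open substacks

**5.1. A general fibre over $\mathcal A_L$.** Let $L\neq G$, let $r=\dim\mathfrak a_L$, and fix $Q\in\mathcal P(L)$. Since $\deg D>2g$, the sections of $\mathfrak{car}_{L,D}$ generate its $1$-jets. A general $a\in\mathcal A_L(k)$ is therefore transversal to the reduced divisor formed by the images of the root hyperplanes of $\mathfrak g$. Fix such a point $a$, with Levi subgroup $L$, in the open set of Lemma 2.2.

Let $S\subset C$ be the set of points where $a$ meets the image of a hyperplane $d\alpha=0$ with $\alpha$ a root in $N_Q$. It has $\dim N_Q\cdot\deg D$ elements. Let $\mathcal O_v=k[[z_v]]$ be the completed local ring at $v\in S$, and trivialize $\mathcal O(D)$ there. Then $a$ lifts to some $t_v\in\mathfrak t(\mathcal O_v)$. There is one root $\alpha_v$ in $N_Q$ for which $d\alpha_v(t_v)$ is a uniformizer, and $d\alpha(t_v)$ is a unit for $\alpha\ne\pm\alpha_v$.

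Let $\beta_v\in\Lambda_L$ be the image of $\alpha_v^\vee$. Since $\deg D>0$, every $W^L$-orbit of roots in $N_Q$ occurs among the $\alpha_v$. Hence the $\pm\beta_v$ include all nonzero images of coroots.

Let $m_L\in\mathcal M_{L,\nu}(k)$ lie over $a$. Trivialize it over each $\mathcal O_v$ so that $\theta=t_v$; this is possible, uniquely up to $T(\mathcal O_v)$. Let $u_\alpha$ denote the root subgroups. For $x\in k^S$, let $m_L(x)$ be the modification of the induced $G$-triple by the elements $u_{-\alpha_v}(x_v/z_v)$. The Higgs field remains integral because $z_v$ divides $d\alpha_v(t_v)$.

A calculation in $\mathrm{SL}(2)$ gives, for $x_v\ne0$,
$$u_{-\alpha_v}(x_v/z_v)\in u_{\alpha_v}(z_v/x_v)\,\alpha_v^\vee(z_v)\,G(\mathcal O_v). \tag{5.1}$$
Thus the family extends to $x\in(\mathbb P^1)^S$. Setting $x_v=\infty$ amounts to setting $x_v=0$ and replacing $m_L$ by a point of $\mathcal M_{L,\nu+\beta_v}$.

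For $x\in k^S$, we say that $m_L(x)$ has *shape* $(\nu,I)$, where $I=\{v:x_v\ne0\}$. The construction has the following properties.

1. Every point of $\mathcal M_a^\circ(k)$ is some $m_L(x)$ with $x\in k^S$. Indeed, it has a reduction to $\bar Q$. In the tower of Lemma 2.1 the cokernels contribute one line for each $v\in S$, and $x_v$ is a coordinate on that line.
2. The points of shape $(\nu,I)$ are parametrized by a $\mathbb G_m^I$-torsor over the fibre of $\mathcal M_{L,\nu}$ at $a$. This stack is irreducible.
3. By (5.1) and the formula for degrees in [CL, §7.5], their polytope is
$$Z(\nu,I)=\nu+\sum_{v\in I}[0,\beta_v].$$
4. An element $s\in A_L$ gives an isomorphism from $m_L(x)$ to $m_L\bigl((\alpha_v(s)^{-1}x_v)_v\bigr)$.

**5.2. A cocycle.** Let $\mathcal U\subset\mathcal M^\circ$ be nonempty, open and proper over $\mathcal A$, and let $e$ be its indicator function. By Lemma 2.2, $\mathcal U\to\mathcal A$ is surjective. The points of $\mathcal U$ have proper affine, hence finite, automorphism groups. By property 4, $e$ vanishes on each shape for which $Z(\nu,I)$ has empty interior.

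Let $m_K$ be as in §2.4, with $\kappa=k$ and with special point $a$ on the base. The valuative criterion gives
$$e(m_K)=\sum_me(m_\kappa), \tag{5.2}$$
where $m$ runs over the models whose polytope has nonempty interior.

It follows that $e$ is constant on each shape. Indeed, suppose that $\mathcal U$ meets the shape $(\nu,I)$. By property 2, any point of this shape is the special point of an arc within the shape whose generic point lies in $\mathcal U$. The polytope is constant along the arc. By Lemma 2.3, the arc is then the only model occurring in (5.2). We write $e(\nu,I)$ for the constant value. By (CL2), it vanishes for all but finitely many shapes.

Let $X$ be the quotient of $\mathbb R^S$, with its cubical decomposition, by the kernel of the surjection $\mathbb Z^S\to\Lambda_L$ defined by the $\beta_v$. The cells of $X$ are indexed by the shapes. The projection $X\to\mathfrak a_L$ is a trivial bundle of compact tori, and it maps the cell $(\nu,I)$ onto $Z(\nu,I)$. Fix an orientation of $\mathfrak a_L$. It orients every $r$-cell with $e\neq0$, so $e$ defines a compactly supported $r$-cochain on $X$.

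**Lemma 5.1.** *If $Z(\nu,I)$ has nonempty interior, then $e(\nu,I)$ is the sum of the values of $e$ on a set of $r$-faces of the cell $(\nu,I)$ whose images tile $Z(\nu,I)$. The cochain $e$ is a nonzero cocycle.*

*Proof.* Choose $(n_v)\in\mathbb Z^I$ outside a suitable finite union of hyperplanes. Let $m_K=m_L(x)$, with $x_v=\pi^{n_v}$ for $v\in I$ and $x_v=0$ otherwise. For rational $\lambda\in\mathfrak a_L$, property 4 gives a model with coordinates $\pi^{n_v-\alpha_v(\lambda)}$.

Write $\langle\lambda,\beta_v\rangle=b_v\alpha_v(\lambda)$, with $b_v>0$. The shape of the special fibre of this model is the face of $[0,1]^I$ on which
$$\Bigl\langle\lambda,\sum_vy_v\beta_v\Bigr\rangle-\sum_vb_vn_vy_v$$
is maximal. By linear programming duality, these faces make up the set of points which minimize $\sum b_vn_vy_v$ on their fibre over $Z(\nu,I)$. The minimizer is unique in each fibre, so the faces of dimension $r$ project to a tiling. The first assertion follows from Lemma 2.3 and (5.2). Since $\mathcal U_a$ is nonempty, it also shows that $e$ is nonzero on some $r$-cell.

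Let $|I|=r+1$. If $Z(\nu,I)$ has empty interior, then $e$ vanishes on all faces of the cell. Otherwise $(n_v)$ and $(-n_v)$ select its lower and its upper faces. The two sums are equal, which is the cocycle condition. ∎

**5.3. Construction of the parameter.** Take $r=1$, and identify $\Lambda_L$ with $\mathbb Z$ by $\varpi_Q$. The stack $\mathcal U$ meets the images of only finitely many of the stacks $\mathcal M_{Q,\nu}$ and $\mathcal M_{\bar Q,\nu}$. By Lemmas 2.1 and 2.2, we can choose $a$ so that $\mathcal U$ meets each of these above $a$.

As $X$ is the product of $\mathbb R$ and a torus, a compactly supported $1$-cocycle on $X$ is the coboundary of a function $c:\mathbb Z\to\mathbb Z$. One of the $\beta_v$ equals $1$, so $c$ is non-decreasing. By Lemma 5.1, every point $m$ above $a$ satisfies
$$e(m)=c(\max\Pi(m))-c(\min\Pi(m)).$$

Since $\mathcal M^\circ$ is irreducible, there is an arc with special point above $a$ and with generic point elliptic and in $\mathcal U$. The polytopes of its models tile $\mathbb R$. By (5.2), the total increase of $c$ is $1$. So $c$ has a single jump, at a half-integer which we call $\sigma(\varpi_Q)$. A point $m$ above $a$ lies in $\mathcal U$ if and only if $\sigma(\varpi_Q)\in\Pi(m)$. Put $\sigma(\varpi_{\bar Q})=-\sigma(\varpi_Q)$.

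Doing this for every maximal Levi subgroup defines a parameter $\sigma$. By the choice of $a$, every reduction to $Q$ or $\bar Q$ of any point of $\mathcal U$ satisfies the stability inequality. Hence $\mathcal U\subset\mathcal M^\sigma$. Now $\mathcal U$ is proper, while $\mathcal M^\sigma$ is separated and irreducible. Therefore $\mathcal U=\mathcal M^\sigma$. The parameter is unique, because every interval $[j,j+1]$ occurs as a polytope above $a$.

**5.4. Admissibility.** Suppose that (3.1) fails in a flat $\mathfrak a_L^*$ of dimension $2$. Then there are $\nu\in\Lambda_L$ and pairwise non-proportional weights $\varpi_1,\varpi_2,\varpi_3\in\Omega_L$, satisfying a linear relation with positive coefficients, such that $\sigma(\varpi_i)<\varpi_i(\nu)$ for $i=1,2,3$. A polytope contained in a half-plane $\varpi_i\geqslant\varpi_i(\nu)$ is unstable, since it violates the inequality for $-\varpi_i$.

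The kernel of $\varpi_i$ is spanned by some $\beta_{v_i}$. Choose $\gamma_i=\pm\beta_{v_i}$ so that $\varpi_i$ is a positive multiple of $\det(\gamma_i,\cdot)$. The rays $\nu+\mathbb R_+\gamma_i$ cut the plane into three convex sectors, each contained in one of these half-planes. Tile the sector between $\gamma_i$ and $\gamma_j$ by parallelograms with sides $\gamma_i,\gamma_j$. The resulting tiling of the plane lifts to a continuous section of $X\to\mathfrak a_L$, made of three quarter-planes of $2$-cells. On this section $e$ vanishes.

On the other hand, take a $2$-cell with $e=1$. The plane containing it gives another section made of $2$-cells, on which the sum of $e$ is at least $1$. Any two sections of $X\to\mathfrak a_L$ are properly homotopic. A compactly supported cocycle therefore has the same sum on both. This contradiction completes the proof of Theorem 4.2. ∎

## 6. Linear parameters

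We now prove Theorem 1.2. Both admissibility and linearity can be checked on each simple factor.

**6.1. Construction of non-linear parameters.**

**Lemma 6.1.** *Let $\xi_0\in\mathfrak a$. Assume that its image in $\mathfrak a_L$ lies outside $\Lambda_L$ whenever $\dim\mathfrak a_L=2$.*

1. *Every parameter with $|\sigma(\varpi)-\varpi(\xi_0)|\leqslant\frac12$ for all $\varpi$ is admissible.*
2. *If the normals of the walls through $\xi_0$ are linearly dependent, one of these parameters is not linear.*

*Proof.* The hypothesis of (3.1) gives $\varpi_i(\xi_0)\leqslant\varpi_i(\nu)$ for $i=1,2$, and equality cannot hold twice. Thus $\varpi(\xi_0)<\varpi(\nu)$, and so $\sigma(\varpi)<\varpi(\nu)$.

For the second assertion, choose normals $\varpi_j$ of distinct walls through $\xi_0$ which satisfy a relation with positive coefficients. Put $\sigma(\varpi_j)=\varpi_j(\xi_0)+\frac12$. No $\xi$ satisfies $\varpi_j(\xi-\xi_0)>0$ for all $j$. ∎

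Suppose that a dependent set of pairwise non-proportional weights spans a space $E$ containing no flat of dimension $2$. Then the lemma applies to a very general $\xi_0\in E^\perp$. This handles the classical types.

*Type $A_{n-1}$, $n\geqslant6$.* Partition $\{1,\dots,n\}$ into six nonempty blocks, with coordinate sums $y_1,\dots,y_6$. The weights
$$y_1+y_3+y_5,\quad y_1+y_4+y_6,\quad y_2+y_3+y_6,\quad y_2+y_4+y_5$$
have sum zero. Their span $E$ has basis $y_1-y_2,\ y_3-y_4,\ y_5-y_6$. The only weights in $E$ are these four and their opposites. Two of the corresponding subsets are disjoint only if they are complementary. So $E$ contains no flat of dimension $2$.

*Types $B_n,C_n$ with $n\geqslant3$, and $D_n$ with $n\geqslant4$.* In the usual coordinates, $x_1-x_2$, $x_2-x_3$ and $x_3-x_1$ are conjugate to the second fundamental weight. They span a plane $E$. A coroot vanishing on $E$ involves none of the first three coordinates, so $E$ is not a flat.

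*Types $G_2,F_4,E_6,E_7,E_8$.* Project orthogonally onto the plane of a subsystem $A_2$ of long coroots. The coroots orthogonal to this plane form a system of type $\emptyset,A_2,2A_2,A_5,E_6$ respectively. This system has corank $2$, so the plane is some $\mathfrak a_L$. The other coroots project onto a root system of type $G_2$.

The lattice $\Lambda_L$ is thus triangular, and the three medians of an elementary triangle are walls. Take for $\xi_0$ a very general lift of the centre of this triangle. Every weight which is integral at $\xi_0$ lies in $\mathfrak a_L^*$, and the centre is not in $\Lambda_L$. So Lemma 6.1 applies.

*Remark.* For even $n\geqslant4$, take $\xi_0\equiv(\frac2n,\dots,\frac2n)$ modulo $\mathbb Z^n$. The lemma gives $2^{\frac12\binom n{n/2}}$ proper truncations for $\mathrm{SL}(n)$, no two of which are translates. There are only $2^{O(n^2)}$ linear ones up to translation, since at most $n2^n$ walls meet a unit cube.

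**6.2. The remaining types.** Let $\sigma$ be admissible. By Proposition 3.4, a periodic tiling of $\mathfrak a$ by root polytopes has a stable tile $\Pi$. If a wall misses the interior of $\Pi$, then $\sigma$ chooses the side containing $\Pi$. It suffices to find an interior point of $\Pi$ lying on the chosen side of each remaining wall.

In type $B_2$, tile by unit squares. The remaining walls are the two diagonals, and all four choices of sides occur.

In type $A_{n-1}$, cut along the hyperplanes $x_i\in\mathbb Z$. After an integral shift of the coordinates, a tile is a hypersimplex $\{0\leqslant x_i\leqslant1,\ \sum x_i=j\}$, which is a root polytope. By symmetry we may assume $j\leqslant n/2$. For $j=1$, no wall meets the interior. For $(n,j)=(4,2)$, three independent walls pass through the centre, and all eight choices occur.

For $(n,j)=(5,2)$, the remaining walls are $x_a+x_b=1$. Draw the edge $\{a,b\}$ if $\sigma$ chooses the side $x_a+x_b>1$. If two edges were disjoint, (3.1) would force $\sigma$ to choose the side where the fifth coordinate is negative. So the graph is a triangle, or a star with $0,1,2,3$ or $4$ edges. These graphs are realized, in this order, by the points proportional to
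$$(3,3,3,1,1),\ (1,1,1,1,1),\ (2,2,1,1,1),\ (3,2,2,1,1),\ (4,2,2,2,1),\ (3,1,1,1,1).$$
This proves the first part of Theorem 1.2.

**6.3. Projective truncations are linear.** Suppose that the coarse space of $\mathcal M^\sigma$ is projective over $\mathcal A$. Pull back a relatively ample divisor and take its closure in the smooth stack $\mathcal M^\circ$. This gives a line bundle $\mathcal L$ on $\mathcal M^\circ$.

For $\nu\in\Lambda$, the torus $T$ acts on the pullback of $\mathcal L$ to $\mathcal M_{T,\nu}$ by a character $w(\nu)$. We view it in $\mathfrak a$ by means of the scalar product. By Lemma 2.2, the restriction of $w(\nu)$ to $A_L$ depends only on the image of $\nu$ in $\Lambda_L$. Taking $L$ of semisimple rank $1$ gives
$$w(\nu+\alpha^\vee)-w(\nu)=c(\nu,\alpha)\,\alpha^\vee .$$

Fix a simple factor of rank at least $2$; factors of rank $1$ need no argument. Let $\alpha$ be a root of this factor. Going around a parallelogram shows that $c(\nu+\beta^\vee,\alpha)=c(\nu,\alpha)$ for every root $\beta\ne\pm\alpha$. These $\beta^\vee$ generate $\Lambda$, so $c(\nu,\alpha)$ is independent of $\nu$. Going around triangles of coroots then shows that it is independent of $\alpha$ within the factor. Hence there are $c\in\mathbb R$ and $\eta\in\mathfrak a$ such that
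$$\varpi(w(\nu))=c\,\varpi(\nu)-\varpi(\eta)$$
for all weights $\varpi$ of the factor.

Let $\varpi=\varpi_Q$ be such a weight, and choose $\nu$ with $\varpi(\nu)=\sigma(\varpi)-\frac12$. In the notation of §5.1, $m_L(x)$ is stable for every $x\ne0$ in $k^S$, and $|S|\geqslant2$. We obtain a morphism from the weighted projective stack $[(\mathbb A^S\smallsetminus0)/A_L]$ to $\mathcal M^\sigma_a$. It is not constant, since the polytope varies.

The pullback of $\mathcal L$ therefore has positive degree. This pullback is determined by the character of $A_L$ at $x=0$. So $\varpi(w(\nu))$ is nonzero, with a sign independent of $Q$; we normalize $w$ so that it is negative. Applying this to $\varpi$ and $-\varpi$ gives
$$c\,\bigl(\sigma(\varpi)-\tfrac12\bigr)<\varpi(\eta)<c\,\bigl(\sigma(\varpi)+\tfrac12\bigr).$$
Thus $c>0$, and on this factor $\sigma$ is the linear parameter of $\eta/c$.

**6.4. Linear truncations are projective.** Assume $p>2h-2$. Semistable $G$-Higgs bundles on any smooth projective curve, twisted by any line bundle, then have a quasi-projective moduli space [dCFFM, Theorem C].

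Move $\xi$ within its chamber so that $N\xi\in\Lambda$, with $N$ prime to $p$. Choose a cyclic cover $C'\to C$ of degree $N$ which is totally ramified at $\infty$. The splitting field of the generic centralizer of $\theta$ is unramified at $\infty$, so it is linearly disjoint from $k(C')$. Hence pulling a triple back to $C'$ creates no new parabolic reductions.

Pull back $m\in\mathcal M^\xi$ and translate it above $\infty$, so that its polytope becomes $N(\Pi(m)-\xi)$. This polytope contains $0$ in its interior, so the resulting Higgs bundle is stable in the usual sense. The moduli space separates stable objects. Each of them has only finitely many descent data, because its automorphism group is finite. We have thus mapped $\mathcal M^\xi$ to a quasi-projective scheme, quasi-finitely on each Hitchin fibre. Being proper over $\mathcal A$, its coarse space is projective over $\mathcal A$. This completes the proof of Theorem 1.2. ∎

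## 7. The whole Hitchin base for $\mathrm{SL}(n)$

**7.1. Chains.** A *chain* is an increasing sequence $\mathcal F=(\mathcal F_i)_{i\in\mathbb Z}$ of vector bundles with a common field $\theta:\mathcal F_i\to\mathcal F_i(D)$, such that $\mathcal F_{i+n}=\mathcal F_i(\infty)$ and each $\mathcal F_i/\mathcal F_{i-1}$ has length at most $1$. Morphisms commute with $\theta$. Subchains are taken saturated, so that quotients are chains. A point of $\widetilde{\mathcal M}$ is a chain $\mathcal E$ of rank $n$, with $\theta$ traceless and $\det\mathcal E_0$ trivialized.

The *type* of $\mathcal F$ is $(d,I)$, where $d=\deg\mathcal F_0$ and $I=\{i\in[1,n]:\mathcal F_i\ne\mathcal F_{i-1}\}$. Equivalently, it is the sequence $d_i=\deg\mathcal F_i$. The order of §1.3 is the termwise order on these sequences. A morphism which is generically bijective can only increase the type.

A chain of rank strictly between $0$ and $n$ is *positive* or *negative* according to the sign of $d+\sigma(I)$. In §§7.1 and 7.3, $\sigma$ is admissible and monotone. We use two rules.

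* An extension of two chains of the same sign has that sign, if its rank is less than $n$. This follows from (1.1).
* In a chain of rank $n$ and degree $0$, a nonzero proper subchain and its quotient have opposite signs.

Call a chain of rank less than $n$ *totally positive* if all its nonzero quotients are positive. By the first rule, a positive subchain of minimal rank is totally positive.

**Lemma 7.1.** *Suppose that a chain $\mathcal G$ has a filtration each of whose graded pieces receives a generically surjective morphism from a totally positive chain. If $\operatorname{rk}\mathcal G<n$, then $\mathcal G$ is totally positive. Moreover, $\mathcal G$ cannot have rank $n$ and degree $0$.*

*Proof.* By monotonicity, the nonzero graded pieces are positive. Every quotient of $\mathcal G$ inherits a filtration of the same kind. Both assertions now follow from the two rules. ∎

**7.2. Deformations.** Put $\mathcal N=\omega_C(\infty-D)$, a line bundle of negative degree.

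**Lemma 7.2.** *Let $\mathcal E\in\widetilde{\mathcal M}(k)$, and let $\mathcal F$ be a subchain, possibly zero, with $\operatorname{Hom}(\mathcal F,(\mathcal E/\mathcal F)\otimes\mathcal N)=0$. Then $(\mathcal E,\mathcal F)$ deforms, with constant type, to a pair for which the $t_i$ are distinct. If $\operatorname{Hom}(\mathcal E,\mathcal E\otimes\mathcal N)=0$, then $\widetilde{\mathcal M}$ is smooth at $\mathcal E$.*

*Proof.* Refine $0\subset\mathcal F\subset\mathcal E$ by the Harder–Narasimhan filtrations of $\mathcal F$ and $\mathcal E/\mathcal F$ for the slope $(d_1+\dots+d_n)/\operatorname{rk}$. Consider the stack of filtered chains with these types.

Its obstructions relative to $\mathfrak t$ lie in $\mathbb H^2$ of $\operatorname{ad}\theta:\mathcal H\to\mathcal H^+(D)$. Here $\mathcal H$ is the sheaf of traceless endomorphisms preserving the flag and the filtration, and $\mathcal H^+$ consists of those which are nilpotent at $\infty$. Since $p\nmid n$, this complex is a direct summand of the one without the trace condition.

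Filter the latter by blocks. By parabolic Serre duality [Y2], $\mathbb H^2$ of the block of maps $\mathcal G'\to\mathcal G$ is dual to $\operatorname{Hom}(\mathcal G,\mathcal G'\otimes\mathcal N)$. For the block $\mathcal E/\mathcal F\to\mathcal F$, this vanishes by hypothesis. For the blocks inside either Harder–Narasimhan filtration, it vanishes by comparison of slopes. So the stack is smooth over $\mathfrak t$ at our point, which gives the first assertion. The same calculation with the trivial filtration gives the second. ∎

Taking $\mathcal F=0$ shows that $\mathcal M$ is dense in $\widetilde{\mathcal M}$. Hence $\widetilde{\mathcal M}$ is irreducible.

**7.3. Properness.** In a family of finite type, only finitely many positive types of subchains can occur. For each of them, the existence of a possibly unsaturated subchain of that type is a closed condition, by properness of Quot schemes. Saturation preserves positivity. So $\widetilde{\mathcal M}^\sigma$ is open.

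Boundedness follows as in [Ni]. A step of the Harder–Narasimhan filtration of the bundle $\mathcal E_0$ is $\theta$-invariant if it is followed by a gap of slopes greater than $\deg D$. The degree of the first such step is bounded above by stability. This bounds the maximal slope of $\mathcal E_0$, which is also bounded if there is no such step.

Let $\mathcal E,\mathcal E'$ be stable. A morphism $\mathcal E\to\mathcal E'$ of rank strictly between $0$ and $n$ would have positive coimage and negative saturated image, against monotonicity. So every nonzero morphism is an isomorphism. For the same reason, $\operatorname{Hom}(\mathcal E,\mathcal E\otimes\mathcal N)=0$. Thus $\widetilde{\mathcal M}^\sigma$ is smooth, and it is Deligne–Mumford with automorphism groups $\mu_n$.

Given a generic isomorphism between two stable families over $R$, multiply it by a power of $\pi$ so that it extends with nonzero reduction. The extension is an isomorphism. Comparing determinants shows that the power is zero. So $\widetilde{\mathcal M}^\sigma$ is separated.

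It remains to extend a chain $\mathcal E_K$ lying over a point of $\widetilde{\mathcal A}(R)$. By density we may assume that its characteristic polynomial is irreducible. Let $B$ be the local ring of $C_R$ at the generic point of $C_\kappa$, and let $V$ be the fibre of $\mathcal E_K$ at the generic point of $C_K$. The characteristic polynomial has coefficients in $B$, so $V$ contains a $\theta$-invariant $B$-lattice $\Gamma_0$.

Any such lattice $\Gamma$ determines extensions $\mathcal E_i(\Gamma)$ of the bundles $\mathcal E_{i,K}$ to $C_R$ [La, Proposition 6]. They are preserved by $\theta$, and their successive quotients have no $\pi$-torsion. So they form a family of chains.

As long as $\mathcal E(\Gamma_j)_\kappa$ is unstable, choose a nonzero totally positive subchain $\mathcal F^j$ of it. Let $\pi\Gamma_{j+1}\subset\Gamma_j$ be the inverse image of the generic fibre of $\mathcal F^j$. Then
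$$\Gamma_j\subset\Gamma_{j+1},\qquad\mathcal E(\Gamma_{j+1})/\mathcal E(\Gamma_j)\simeq\mathcal F^j .$$
Suppose that this process never stops. The degrees of the $\mathcal F^j_0$ are bounded below. So we can choose $b$ such that $\chi(\mathcal F_0^j(b\infty))>0$ for all $j$ and $H^1(C_R,\mathcal E_0(\Gamma_0)(b\infty))=0$. Put
$$H_j=H^0\bigl(C_R,\mathcal E_0(\Gamma_j)(b\infty)\bigr).$$
These are $R$-lattices in one finite-dimensional $K$-vector space, and $H_j/H_0$ has length at least $j$. Their union is not finitely generated. Since $R$ is complete, it contains a $K$-line.

Consequently $\bigcup_j\Gamma_j$ contains a nonzero subspace of $V$. The largest such subspace is $\theta$-invariant, so it is $V$ by irreducibility. In particular $\Gamma_0\subset\pi\Gamma_N$ for some $N$. Then $\mathcal E(\Gamma_N)_\kappa$ is a quotient of $\mathcal E(\Gamma_N)/\mathcal E(\Gamma_0)$. The saturated images of the $\mathcal E(\Gamma_j)$ filter it, and the $\mathcal F^j$ map generically onto the graded pieces. This contradicts Lemma 7.1.

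So the process reaches a stable special fibre. After adjoining $\pi^{1/n}$ and rescaling the lattice, the trivialization of the determinant also extends. Hence $\widetilde{\mathcal M}^\sigma\to\widetilde{\mathcal A}$ is proper.

**7.4. The converse.** Let $\mathcal U\subset\widetilde{\mathcal M}$ be nonempty, open and proper over $\widetilde{\mathcal A}$. By density and Theorem 4.2, $\mathcal U\cap\mathcal M=\mathcal M^\sigma$ for a unique admissible $\sigma$. Lemma 7.2 gives:

$(*)$ No point $\mathcal E$ of $\mathcal U$ has a positive subchain $\mathcal F$ with $\operatorname{Hom}(\mathcal F,(\mathcal E/\mathcal F)\otimes\mathcal N)=0$.

We first show that $\sigma$ is monotone. If $(d_i)<(d_i')$ are types of rank $r$, one can pass from the first to the second by raising one term at a time, modulo the period. Indeed, among the indices with $d_i<d_i'$, one which minimizes $d_i-ir/n$ satisfies $d_{i-1}=d_i<d_{i+1}$.

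If $\sigma$ is not monotone, there are therefore a positive type $\tau$ and a negative type $\tau'$, where $\tau'$ is obtained from $\tau$ by moving a jump from $i+1$ to $i$. Write $\tau+j$ for the type with all degrees raised by $j$. Raising both types, we may assume that $\tau'+1$ is positive.

Let $L$ be the maximal Levi subgroup defined by the jumps of $\tau'$. By §5.1, above a general point of $\mathcal A_L$ there is a $\sigma$-stable point with a subchain of type $\tau'$. Specialize $t$ and the two factors of the characteristic polynomial, in such a way that the factors remain coprime and $t_i=t_{i+1}$ becomes the only coincidence. Properness gives a limit $\mathcal E\in\mathcal U$.

The saturated limit $\mathcal F$ of the subchain has type at least $\tau'$. Its characteristic polynomial at $\infty$ forces this type to be $\tau+j$ or $\tau'+j$, with $j\geqslant0$. By coprimality, $\operatorname{Hom}(\mathcal F,(\mathcal E/\mathcal F)\otimes\mathcal N)=0$. So $(*)$ excludes the type $\tau+j$.

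Suppose that the type is $\tau'+j$, and consider the action of $\theta$ on the plane $\mathcal E_{i+1}/\mathcal E_{i-1}$.

* If it is scalar, replace the line $\mathcal E_i/\mathcal E_{i-1}$ by a general line. The chain stays in $\mathcal U$ and $\mathcal F$ acquires type $\tau+j$, which contradicts $(*)$.
* If it is not scalar, it has only one invariant line. Deform $(\mathcal E,\mathcal F)$ along an arc by Lemma 7.2. On the generic fibre, replace $\mathcal E_i/\mathcal E_{i-1}$ by the other eigenline. The limit is unchanged, so the new generic fibre lies in $\mathcal U\cap\mathcal M=\mathcal M^\sigma$. But it has a subchain of the positive type $\tau+j$.

Hence $\sigma$ is monotone.

Now suppose that some $\mathcal E\in\mathcal U$ is unstable. Let $\mathcal F\ne0$ be a maximal totally positive subchain. Then $\mathcal F\otimes\mathcal N^{-1}$ is also totally positive. By Lemma 7.1, a nonzero morphism from it to $\mathcal E/\mathcal F$ would produce a larger totally positive subchain. So there is none, and this contradicts $(*)$.

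Thus $\mathcal U\subset\widetilde{\mathcal M}^\sigma$. Equality follows from properness, separatedness and irreducibility.

**7.5. Examples.** Let $n\geqslant11$. In §6.1, choose the six blocks to be stable under $i\mapsto n+1-i$. Then $E^\perp$ contains $(n-1,n-3,\dots,1-n)$. So we can take $\xi_0$ in the open alcove $x_1>\dots>x_n>x_1-1$. There the function
$$d+x_I=\sum_{i=1}^{n-1}(x_i-x_{i+1})\,d_i+(1+x_n-x_1)\,d_0+|I|\,x_n$$
is strictly increasing on types. Every parameter of Lemma 6.1 is therefore monotone. One of them is not linear, and its coarse space is not projective, by §6.3. This completes the proof of Theorem 1.3. ∎

## 8. Counting the rational points of a fibre

**8.1. Statement.** We return to an arbitrary semisimple $G$. Assume that $C,D,\infty$ are defined over $\mathbb F_q$ and that $(G,T)$ is split. Points are counted with weight $1/|\mathrm{Aut}|$.

Let $F_0$ and $F$ be the function fields of the curve over $\mathbb F_q$ and over $k$. Let $\mathbb A_0$ and $\mathbb A$ be their rings of adeles, and let $\mathrm{Fr}$ be the Frobenius. Arthur's weighted orbital integrals $J_M^G$ and the volume $\operatorname{vol}(a)$ of the centralizer torus are normalized as in [CL, §11]. The function $\mathbf 1_D$ is the indicator of the elements of $\mathfrak g(\mathbb A_0)$ with poles bounded by $D$.

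**Theorem 8.1.** *Let $\sigma$ be admissible, and let $a\in\mathcal A(\mathbb F_q)$ have Levi subgroup $M$. Then*
$$|\mathcal M_a^\sigma(\mathbb F_q)|=\frac{\operatorname{vol}(a)}{|\pi_1(G)|\,\operatorname{vol}(\mathfrak a_M/X_*(M))}\sum_y\sum_XJ_M^G\bigl(\operatorname{Ad}(y^{-1})X,\mathbf 1_D\bigr). \tag{8.1}$$
*Here $y$ runs over the classes in $M(F)\backslash M(\mathbb A)/M(\mathbb A_0)$ for which $\delta=y\,\mathrm{Fr}(y)^{-1}$ lies in $M(F)$. The element $X$ runs over the $M^\delta(F_0)$-conjugacy classes of characteristic $a$ in the twisted form $\mathfrak m^\delta(F_0)$.*

*Proof.* For $\xi\in\mathfrak a_M$, put
$$N(\xi)=\sum_{m\in\mathcal M_a^\circ(\mathbb F_q)}\frac{\mathbf 1_{\Pi(m)}(\xi)}{|\mathrm{Aut}(m)|}.$$
By (CL1) and (CL3), these polytopes form a locally finite family of bounded diameter. We claim that $N$ is constant on the generic points.

Let $\xi_0$ lie on exactly one wall $\varpi_Q=j$, with $Q\in\mathcal P(L)$. Let $\xi_+$ and $\xi_-$ be nearby generic points with $\varpi_Q>j$ and $\varpi_Q<j$. The difference $N(\xi_0)-N(\xi_+)$ counts those $m$ for which $\xi_0$ lies in the face of $\Pi(m)$ where $\varpi_Q$ is maximal.

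This face depends only on the $L$-triple induced by $m_Q$. It is the convex hull of the opposites of the degrees of the reductions of that triple to the parabolic subgroups of $L$ with Levi factor $M$. By Lemma 2.1, the difference is $q^{\dim N_Q\deg D}$ times the number of $L$-triples above $a$, of degree in $\Lambda_L$, whose hull contains $\xi_0$. Using $\bar Q$ gives the same value for $N(\xi_0)-N(\xi_-)$. This proves the claim.

By Proposition 3.4, the constant value of $N$ is $|\mathcal M^\sigma_a(\mathbb F_q)|$. The translations are defined over $\mathbb F_q$. So, for general $\xi$, the number of $\xi$-stable points in all the components of $\mathcal M_a$ together is $|\pi_1(G)|$ times this value. That number is computed in [CL, §11.1], and the result is (8.1). ∎

**8.2. Direct images.** Let $f^\sigma$ be the restriction of $f$ to $\mathcal M^\sigma$, and let $\ell\ne p$ be a prime.

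**Corollary 8.2.** *Over $k$, the isomorphism class of the complex $Rf^\sigma_*\overline{\mathbb Q}_\ell$ on $\mathcal A$ does not depend on the admissible parameter $\sigma$.*

*Proof.* Choose a finite field of definition. The complex is pure of weight $0$, since $\mathcal M^\sigma$ is a smooth Deligne–Mumford stack and $f^\sigma$ is proper. By Theorem 8.1, its trace functions over all finite extensions are independent of $\sigma$. By the Chebotarev theorem they determine its class in the Grothendieck group.

The weights separate the perverse cohomology sheaves, so this class determines their semisimplifications. Over $k$, a pure complex is the direct sum of its shifted perverse cohomology sheaves, and these are semisimple [BBD, 5.3.8 and 5.4.5]. ∎
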